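\documentclass[a4paper, leqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
\renewcommand{\theenumi}{(\alph{enumi})}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\sD}{\mathscr D}
\newcommand{\sV}{\mathscr V}
\newcommand{\tb}{\mathfrak b}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\link}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\title[On Leray's energy inequality]
      {On Leray's energy inequality for Navier--Stokes equations
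       with linear constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{35Q30, 76D05, 34G20}
\keywords{Weak solutions, Navier--Stokes equations, strong energy
inequality, arbitrary domains, semiflows, quadratic non-linearity}

\begin{abstract}
On an arbitrary domain in $\RR^3$, the methods of Hopf and of Kato use
the domain only through a linear space of solenoidal test fields. We
show that Leray's strong energy inequality cannot be obtained in this
setting: for a suitable space of test fields and a suitable initial
value, no weak solution satisfies it on any time interval. A second
example, supported in a bounded set, has no weak solution which
satisfies the energy inequality from every initial time. Hence it admits
no semiflow of Leray--Hopf solutions. Both examples have the usual
non-linearity and no force, and the data miss the Fujita--Kato class only
at the endpoint. The corresponding questions for the space of all
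solenoidal test fields on a domain are not decided here.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\RR^3$ be a domain, and let $\sD_\sigma(\Om)$ be the space
of smooth divergence-free vector fields with compact support in $\Om$.
We consider the Navier--Stokes equations in the weak form
\begin{equation}\label{eq:nse}\tag{NSE}
 \left.\begin{array}{rcl}
 \frac{d}{dt}\dual{u}{\phi}+\dual{\nabla u}{\nabla\phi}
   +\dual{(u\cdot\nabla)u}{\phi}&=&0\qquad(\phi\in\sV)\\[.5ex]
 u(0)&=&u_0,
 \end{array}\right\}
\end{equation}
where $\sV$ is a linear subspace of $\sD_\sigma(\Om)$ and $u$ takes its
values in the closure of $\sV$. The choice $\sV=\sD_\sigma(\Om)$ gives
the flow in $\Om$ with no slip at the boundary. A smaller space imposes
further linear constraints whose reactions, like the pressure, do no
work. The \emph{energy inequality from time $s$} reads
\begin{equation}\label{eq:E}\tag{E$_s$}
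 \norm{u(t)}_2^2+2\int_s^t\norm{\nabla u}_2^2\le\norm{u(s)}_2^2
 \qquad\text{for all }t>s.
\end{equation}

For every domain, {\sc Hopf} \cite{Hopf} constructed a weak solution
which satisfies \eqref{eq:E} for $s=0$. The solutions of {\sc Leray}
\cite{Leray} on $\RR^3$ satisfy it for almost every $s>0$ as well. This
is the \emph{strong energy inequality}. It allows one to identify a weak
solution with a strong one from almost every time on, and Leray's
structure theorem rests on it. Two questions have been left over from
these papers.

The first is whether the strong energy inequality can be achieved on
every domain. On bounded domains it follows by compactness. For exterior
domains we refer to {\sc Galdi} and {\sc Maremonti} \cite{GM} and to
{\sc Miyakawa} and {\sc Sohr} \cite{MS}, and for domains of uniform class
$C^2$ to {\sc Farwig}, {\sc Kozono} and {\sc Sohr} \cite{FKS}. These
proofs estimate the pressure and need a regular boundary. For arbitrary
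domains, see the discussions in \cite{Heywood,Masuda,Sohr}.

The second question is whether the exceptional times can be avoided,
i.e.\ whether some weak solution satisfies \eqref{eq:E} for \emph{every}
$s\ge0$. It arises already on a ball. It is the obstacle one meets when
trying to select a semiflow or a Markov process from the weak solutions,
see \cite{Ball,FR}. Selection has gained in interest through the
non-uniqueness results of {\sc Albritton}, {\sc Bru\'e} and {\sc Colombo}
\cite{ABC} and of {\sc Hou}, {\sc Wang} and {\sc Yang} \cite{HWY}.

The basic existence theory on arbitrary domains relies on the Dirichlet
form, on Sobolev's inequality in $\RR^3$ and on the cancellation in the
non-linear term. This is true of Hopf's theorem, and also of the results
on mild solutions which {\sc Sohr} \cite{Sohr}, {\sc Monniaux}
\cite{Monniaux}, and {\sc Haak} and {\sc Kunstmann} \cite{HK} obtained by
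Kato's method. Such arguments work for every $\sV$. It is natural to hope
that a better approximation scheme, or a selection principle, would
answer the two questions in the same generality. Indeed, for every $\sV$
one can achieve \eqref{eq:E} for all $s$ up to an arbitrarily small error
(Proposition~\ref{prop:eps}).

Our main result, Theorem~\ref{thm:main}, shows that this cannot be done.
\emph{There are a space $\sV$ and an initial value for which no weak
solution satisfies the strong energy inequality, on any time interval.
There are also a space $\sV$ supported in a ball and an initial value for
which no weak solution satisfies \eqref{eq:E} for every $s$.} These are
statements about all weak solutions, however they are constructed. If $A$
denotes the Stokes operator of $\sV$, the initial values belong to
$D(A^\theta)$ for every $\theta<1/4$. This is sharp, since Kato's method
applies for $\theta=1/4$.

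The spaces we construct are proper subspaces of $\sD_\sigma(\Om)$. Thus
we do not settle the two questions for $\sV=\sD_\sigma(\Om)$. We show
that a positive answer has to use a property of this particular space,
such as the locality of the equation.

The proof realises a system of quadratic ordinary differential equations
exactly as an instance of \eqref{eq:nse}. The interactions are those of
dyadic models, see {\sc Katz} and {\sc Pavlovi\'c} \cite{KP}. From
{\sc Tao} \cite{Tao} we take the idea of using such interactions as
gates, and of delaying a cascade by the slow growth of a very small seed.
Tao's averaged equation marks a limit of abstract methods for the
regularity problem, and our examples do so for the existence problem.

The system consists of infinitely many switches which act at times
accumulating at $0$. Left alone, a switch sends its energy to infinite
frequency and sets a marker. If an earlier switch has set its marker, the
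energy is diverted at a finite frequency, returns, and keeps the marker
from being set. The energy inequality excludes any other return. So a
marker is set if and only if no earlier marker is set. As there is no
first switch, this is impossible. The reasoning is the paradox of
{\sc Yablo} \cite{Yablo}, and it is related to the failure of Peano's
theorem in infinite dimensions ({\sc Godunov} \cite{Godunov}).

Section~\ref{sec:prelim} fixes the setting. In Section~\ref{sec:networks}
we realise networks by spaces of test fields, and we describe the switch
and its properties. The main result is stated and derived from these
properties in Section~\ref{sec:application}. Their proof is given in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Function spaces.}
All functions are real. For a subspace $\sV$ of $\sD_\sigma(\RR^3)$ let
$\HH$ and $\VV$ be its closures in $L^2$ and in $H^1$. The \emph{Stokes
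operator} $A$ is the self-adjoint operator in $\HH$ associated with the
form $\dual{\nabla u}{\nabla v}$ on $\VV$. We write
$\tb(u,v,w):=\dual{(u\cdot\nabla)v}{w}$ and recall that
$\tb(u,v,w)=-\tb(u,w,v)$.

\subsection*{Weak solutions.}
A \emph{weak solution} on $[0,T)$ is a bounded, weakly continuous
function $u:[0,T)\to\HH$ which belongs to $L^2_{loc}([0,T),\VV)$ and
satisfies \eqref{eq:nse} in the sense of distributions in $t$.

The following observation is not needed later, but it shows how narrowly
the energy inequality can fail. The device of carrying the energy along
as a separate unknown is taken from selection theory, see \cite{BFH}.

\begin{proposition}\label{prop:eps}
For every $\sV$, $u_0\in\HH$ and $\eps>0$ there is a weak solution on
$[0,\infty)$ such that
\[
 \norm{u(t)}_2^2+2\int_s^t\norm{\nabla u}_2^2\le\norm{u(s)}_2^2+\eps
 \qquad\text{for all }0\le s<t.
\]
\end{proposition}
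\begin{proof}
Galerkin's method and Helly's theorem give a weak solution $u$ and a
left-continuous function $E\ge\norm{u}_2^2$ with $E(0)=\norm{u_0}_2^2$
such that $E(t)+2\int_0^t\norm{\nabla u}_2^2$ is non-increasing. The
function $E-\norm{u}_2^2$ is upper semicontinuous. If it is ever at least
$\eps$, there is a first such time $t_1>0$, and we start again from
$u(t_1)$. Each restart lowers $E$ by at least $\eps$, so there are only
finitely many.
\end{proof}

\section{Abstract networks}\label{sec:networks}

\subsection*{Modes and links.}
A \emph{network} consists of countably many unknown functions $v(t)$,
called \emph{modes}, with \emph{dampings} $\nu_v\ge1$, and of
\emph{links} $v\link{k}w$ between distinct modes, where $k\in\RR$. Each
mode belongs to finitely many links. The equations of the network are
\begin{equation}\label{eq:network}
 v'=-\nu_vv+\sum_{w\link{k}v}k\,w^2-\sum_{v\link{k}w}k\,vw .
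\end{equation}
We say that the link $v\link{k}w$ carries the \emph{flux} $2kv^2w$. For a
finite set $F$ of modes,
\begin{equation}\label{eq:balance}
 \frac{d}{dt}\sum_{v\in F}v^2+2\sum_{v\in F}\nu_vv^2
 =(\text{flux into }F)-(\text{flux out of }F).
\end{equation}
The \emph{size} of a link is $|k|\min(\nu_v,\nu_w)^{-5/4}$.

\begin{proposition}\label{prop:realise}
There is $c>0$ with the following property. Suppose that, for each mode,
the sum of $(\text{size})^{2/3}$ over its links is at most $c$. Then
there are orthonormal fields $e_v\in\sD_\sigma(\RR^3)$, with span $\sV$,
such that $Ae_v=\nu_ve_v$ and such that the coefficients
$v(t)=\dual{u(t)}{e_v}$ of every weak solution are of class $C^1$ and
solve \eqref{eq:network}.

The fields are supported in disjoint balls which may be placed at will.
There is one ball of radius $C\nu_v^{-1/2}$ for each mode and one of
radius $C\min(\nu_v,\nu_w)^{-1/2}$ for each link.
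\end{proposition}
\begin{proof}
Choose $\phi_0,\psi_0\in\sD_\sigma(\RR^3)$ with
$\tb(\phi_0,\phi_0,\psi_0)<0$. Let $\phi$ and $\psi$ be the
$L^2$-normalisations of $\phi_0-\phi_0(\cdot-z)$ and
$\psi_0+\psi_0(\cdot-z)$, where $|z|$ is large. Then
\[
 \dual{\phi}{\psi}=\dual{\nabla\phi}{\nabla\psi}=\tb(\psi,\psi,\phi)=0,
 \qquad B:=-\tb(\phi,\phi,\psi)>0 .
\]
For a link $\ell=(v\link{k}w)$ put $\lambda=\min(\nu_v,\nu_w)^{1/2}$, and
define $\omega_\ell\in\RR$ by $\omega_\ell^3B\lambda^{5/2}=k$. Let
$\phi_\ell$ and $\psi_\ell$ be the fields
$\omega_\ell\lambda^{3/2}\phi(\lambda\,\cdot)$ and
$\omega_\ell\lambda^{3/2}\psi(\lambda\,\cdot)$, moved to the ball of
$\ell$. Put
\[
 \tilde e_v:=\sum_{\ell\text{ starts in }v}\phi_\ell
            +\sum_{\ell\text{ ends in }v}\psi_\ell .
\]
For small $c$ we have $\norm{\tilde e_v}_2^2\le1/2$ and
$\norm{\nabla\tilde e_v}_2^2\le\nu_v/2$. Adding a multiple of a dilate of
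$\phi$, supported in the ball of $v$, we obtain $e_v$ with
$\norm{e_v}_2=1$ and $\norm{\nabla e_v}_2^2=\nu_v$. The fields $e_v$ are
orthogonal in $L^2$ and for the Dirichlet form, so $Ae_v=\nu_ve_v$.

On the ball of $\ell$ we have $u=v\phi_\ell+w\psi_\ell$. Hence
$\tb(u,u,\psi_\ell)=-kv^2$ and $\tb(u,u,\phi_\ell)=kvw$. The ball of $v$
does not contribute to $\tb(u,u,e_v)$. Testing \eqref{eq:nse} with $e_v$
gives \eqref{eq:network}, whose right hand side is continuous.
\end{proof}

\subsection*{The switch.}
A switch is a network depending on a large parameter $N$. For
$n=0,1,2,\dots$ put
\[
 \nu_n:=N^{(1.01)^n},\qquad M_n:=\nu_n^{1/100},\qquad\text{so that}\quad
 \nu_{n+1}=\nu_nM_n,\quad M_{n+1}=M_n^{1.01}.
\]
A mode \emph{of level $n$} has damping $\nu_n$. Omitting the index $n$,
we set
\begin{equation}\label{eq:parameters}
\begin{gathered}
 \alpha:=N^3\nu M,\qquad \gamma:=\nu M^5,\qquad \beta:=\nu M^8,\qquad
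 \kappa:=\nu M^{12},\\
 h:=(\nu M^4)^{-1},\qquad \sigma:=e^{-\kappa h},\qquad \eta:=M^{-14}.
\end{gathered}
\end{equation}
Note that $\gamma h=M$ and $\kappa h=M^8$. We also fix $n_0:=900$,
$\nu_*:=\nu_{120}$ and $\zeta:=\nu_*^{-5}$. Then
\begin{equation}\label{eq:n0}
 N^3\le\nu_*\le N^4,\qquad M_{n_0}\ge\nu_*^{10}=\zeta^{-2}.
\end{equation}

A \emph{block} of level $n$ has three modes of that level: an inlet $b$,
a store $x$ and a trigger $y$. It \emph{feeds} a mode $b^+$ of level
$n+1$, and its links are
\[
 b\link{\beta_n}x,\qquad x\link{\sigma_n}y,\qquad
 y\link{-\kappa_n}x,\qquad y\link{\kappa_n}b^+ .
\]
A block keeps the energy it receives for a time of order $h_n$ and then
passes it to $b^+$ abruptly. There are two types of switches, I and II.
Each has the following four parts.

\smallskip
\emph{The main line.} For $n\ge n_0$ there is a block $(b_n,x_n,y_n)$ of
level $n$ which feeds $b_{n+1}$. It has two further modes of level $n$, a
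\emph{gate} $g_n$ and an outlet $d_n$, with links
\[
 g_n\link{-\gamma_n}x_n,\qquad g_n\link{\gamma_n}d_n,\qquad
 g_n\link{\rho_{n+1}}g_{n+1},\qquad
 \rho_{n+1}:=\gamma_nM_n^2e^{-M_{n+1}}.
\]

\emph{The return line.} For $n\ge120$ there is a mode $r_n$ of level $n$
and a link $r_{n+1}\link{\alpha_{n+1}}r_n$. We write $r:=r_{120}$.

\smallskip
\emph{The branches.} For $n\ge n_0$, branch $n$ connects $d_n$ to $r_n$.
In type II it consists of $d_n$ and the link
$d_n\link{\alpha_{n+1}}r_n$. In type I it makes a detour through new
modes:
\begin{enumerate}
\item A chain of modes of levels $n,n-1,\dots,0$ starts with $d_n$. The
  link from level $l$ to level $l-1$ has coefficient $\alpha_l$.
\item The last of these modes is the inlet of the first of $n$ blocks, of
  levels $0,\dots,n-1$, each of which feeds the inlet of the next.
\item The last block feeds a mode $\tilde d_n$ of level $n$, and there is
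  a link $\tilde d_n\link{\alpha_{n+1}}r_n$.
\end{enumerate}

\emph{The sensor.} There are a mode $p$ with damping $N^2$, a mode $q$
with damping $1$, and links $p\link{N^2}q$ and $q\link{N\nu_*}r$.

\smallskip
Every mode belongs to at most six links, and every link has size at most
$N^5$. Initially we have $b_{n_0}=1$, and also $p=\zeta$ in type I and
$q=\zeta^2$ in type II. All other modes start at $0$.

A \emph{run} of the switch is a $C^1$ solution of \eqref{eq:network} with
these initial values and with two kinds of additional terms. They account
for the influence of other switches. The equation for $g_n$ contains an
\emph{input} $e^{-M_n}\chi_n(t)$, and the equation for $q$ contains a term
$-\theta(t)q$. Here $\chi_n$ and $\theta$ are continuous, and
\begin{equation}\label{eq:inputs}
 0\le\chi_n\le e^{M_n/2},\qquad 0\le\theta\le1 .
\end{equation}
A run on $[0,N]$ is \emph{undisturbed} if $\chi_n\le\nu_n^{-1}$ on $[0,1]$
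for all $n$. It is \emph{triggered} if $\chi_n\ge\nu_n^2$ on
$[h_{n_0}/8,1]$ for some $n>n_0$. Its \emph{output} is
\[
 Q:=\zeta^{-4}\int_0^Nq^2\,dt .
\]

We will know the energy inequality only for a larger system. So we call a
run on $[0,N]$ \emph{admissible} if one can add to its modes countably
many continuous functions $v$, with numbers $\nu_v\ge0$, such that the
following holds.
\begin{enumerate}
\item[{[A1]}] The squares of the added functions have sum at most
  $\zeta^2$ at time $0$. For those with $\nu_v<\nu_*$ this is true at all
  times.
\item[{[A2]}] The sums $E:=\sum v^2$ and $D:=\sum\nu_vv^2$ over the whole
  family satisfy
  \[
   E(t)+2\int_s^tD\le E(s)\qquad(s<t\le N).
  \]
  In type I this is required for $s=0$ and almost every $s$, and in type
  II for every $s$.
\end{enumerate}

\begin{theorem}\label{thm:switch}
There is $c_0>0$ such that, for all large $N$, every run of a switch has
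the following properties.
\begin{enumerate}
\item\label{item:quiet} All modes except the stores are non-negative, and
  $q(t)\le\zeta^2e^{-t}$. The fluxes from $y_n$ to $b_{n+1}$ and from
  $g_n$ to $g_{n+1}$, integrated over $t\le h_{n_0}/4$, tend to $0$ as
  $n\to\infty$.
\item\label{item:triggered} If the run is admissible and triggered, then
  $Q\le1/N$.
\item\label{item:undisturbed} If the run is admissible and undisturbed,
  then $Q\ge c_0$.
\end{enumerate}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof}. Runs are not assumed to
be unique, and nothing is said about $Q$ for inputs of intermediate
strength.

\section{Application to the Navier--Stokes equations}
\label{sec:application}

\begin{theorem}\label{thm:main}
Let $\Om\subset\RR^3$ be a domain.
\begin{enumerate}
\item\label{item:main-a} Suppose that $\Om$ contains infinitely many
  disjoint balls of equal radius. Then there are a subspace
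  $\sV\subset\sD_\sigma(\Om)$ and $u_0\in\HH$ such that, for every $T>0$,
  no weak solution of \eqref{eq:nse} on $[0,T)$ satisfies \eqref{eq:E}
  for $s=0$ and almost every $s\in(0,T)$.
\item\label{item:main-b} For arbitrary $\Om$ there are a subspace
  $\sV\subset\sD_\sigma(\Om)$, supported in a ball, and $u_0\in\HH$ such
  that, for every $T>0$, no weak solution of \eqref{eq:nse} on $[0,T)$
  satisfies \eqref{eq:E} for every $s\in[0,T)$.
\end{enumerate}
In both cases $u_0\in D(A^\vartheta)$ for all $\vartheta\in[0,1/4)$.
\end{theorem}

We use switches of type I for \ref{item:main-a} and of type II for
\ref{item:main-b}. Otherwise the two proofs are the same.

\subsection{The network}\label{sec:assembly}
We choose numbers $N_1<N_2<\dots$ inductively, each sufficiently large in
terms of its index and its predecessors. Put
\[
 \eps_j:=N_j^{-j},\qquad \tau_j:=N_j^{-4(j+6)}.
\]
\emph{Switch $j$} is the switch with parameter $N_j$, with each mode
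$v(t)$ replaced by $\eps_jv(t/\tau_j)$. This divides the dampings by
$\tau_j$ and the coefficients by $\eps_j\tau_j$. The sizes are multiplied
by $\tau_j^{1/4}/\eps_j=N_j^{-6}$, so they become at most $1/N_j$. We
mark the modes and the parameters of switch $j$ by a superscript $(j)$,
and we write $\zeta_j$ for $\zeta^{(j)}$. Switches with larger index act
earlier.

For each $i$ we add a \emph{marker} $m_i$, with damping $4^i$ and initial
value $0$, and the link $q^{(i)}\link{1/N_i}m_i$. Let
\[
 \mu_i:=N_i^{-1}\eps_i^2\tau_i\zeta_i^4,\qquad L_i:=\log N_i,\qquad
 \Theta_i:=L_i^{700}.
\]
For $j<i$ let $n(i,j)$ be the first level $n$ with $M_n^{(j)}\ge L_i^2$.
Denote the values of $M_n^{(j)}$ and $\nu_n^{(j)}$ at this level by
$M_{ij}$ and $\nu_{ij}$. If $N_i$ is large, then $n(i,j)$ exceeds $n_0$
and the levels used before, and
\begin{equation}\label{eq:nuij}
 \nu_{ij}\le L_i^{202},\qquad \Theta_i^{\,i}\le N_i^{1/2}.
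\end{equation}
We link $m_i$ to the gate of level $n(i,j)$ in switch $j$, with
coefficient
\[
 \omega_{ij}:=\eps_j\tau_j^{-1}e^{-M_{ij}}\,\Theta_i^{\,i-j}\mu_i^{-2}.
\]
As $e^{-M_{ij}}\le N_i^{-\log N_i}$, we have $\omega_{ij}\le1/N_i$ for
large $N_i$. In the units of switch $j$, this link provides the input
\begin{equation}\label{eq:chi}
 \chi_{ij}=\Theta_i^{\,i-j}\,(m_i/\mu_i)^2 .
\end{equation}
Finally we can arrange that $\sum_j2\eps_j^2\le1$ and that, for all $j$
and all $i>j$,
\begin{equation}\label{eq:separation}
 N_i\tau_i\le\tau_j\,h^{(j)}_{n_0}/8,\qquad
 \tau_j/\tau_i\ge\nu_*^{(j)},\qquad
 \sum_{l>j}2\eps_l^2+\sum_{l\ge j}\mu_l^2\le\eps_j^2\zeta_j^2 .
\end{equation}

The marker $m_i$ has $i$ links of size at most $1/N_i$. Any other mode
has at most seven links, of size at most $1/N_1$. So
Proposition~\ref{prop:realise} provides a space $\sV$, and the initial
values of the modes define $u_0\in\HH$ with $\norm{u_0}_2\le1$. Since
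$\nu_{n_0}\le N^{8000}$, we have for $0\le\vartheta<1/4$
\[
 \norm{A^\vartheta u_0}_2^2
 \le\sum_j2\eps_j^2\bigl(N_j^{8000}/\tau_j\bigr)^{2\vartheta}
 \le\sum_j2N_j^{\,C-2(1-4\vartheta)j}<\infty .
\]
The radii in Proposition~\ref{prop:realise} are bounded. A switch of type
II has at most six modes on each level, so in that case they are even
summable. After a rescaling $u(t,x)\mapsto\lambda u(\lambda^2t,\lambda x)$
the balls therefore fit into $\Om$, and in case \ref{item:main-b} into
one ball in $\Om$. This rescaling does not affect the assertion, and we
disregard it.

\subsection{Localising the energy inequality}
Suppose from now on that $u$ is a weak solution on $[0,T)$ of the kind
excluded in Theorem~\ref{thm:main}. We may assume $T\le1$. Fix $j_0$ with
$N_j\tau_j<T$ for all $j\ge j_0$.

\begin{lemma}\label{lem:localise}
For $j\ge j_0$, switch $j$ performs an admissible run. If $Q_i$ denotes
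the output of switch $i\ge j_0$ and $c_i:=\exp(-4^i-1)$, then
\begin{equation}\label{eq:marker}
 \frac{m_i(t)}{\mu_i}\le Q_i+e^{-N_i}\quad(0\le t<T),\qquad
 \frac{m_i(t)}{\mu_i}\ge c_iQ_i\quad(N_i\tau_i\le t<T).
\end{equation}
\end{lemma}
\begin{proof}
Links with negative coefficient end in stores. By \eqref{eq:network}, all
other modes are non-negative. In the units of any switch it follows that
$p\le\zeta e^{-N^2t}$ and $q\le\zeta^2e^{-t}$. The marker solves
\[
 m_i'=N_i^{-1}(q^{(i)})^2
 -\Bigl(4^i+\sum_{j<i}\omega_{ij}\,g^{(j)}_{n(i,j)}\Bigr)m_i .
\]
All modes are bounded by $\norm{u_0}_2\le1$, so the last sum lies in
$[0,1]$. This gives \eqref{eq:marker}, and it gives $m_i\le\mu_i$ for all
$i$. Now \eqref{eq:inputs} follows from \eqref{eq:nuij} and
\eqref{eq:chi}, with $\theta=\tau_jm_j/N_j$. Thus every switch performs a
run.

Fix $j\ge j_0$. Call the switches and markers with index less than $j$
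the \emph{head}, and the remaining ones the \emph{tail}. Let $F_K$ be the
finite part of the head obtained by keeping the main lines, the return
lines and the branches only for $n\le K$. For large $K$, the only links
leaving $F_K$ are those from $y_K$ to $b_{K+1}$ and from $g_K$ to
$g_{K+1}$. The links entering $F_K$ end in gates or in return lines, so
their fluxes are non-negative. We integrate \eqref{eq:balance} and let
$K\to\infty$. By \eqref{eq:separation} and
Theorem~\ref{thm:switch}~\ref{item:quiet},
\[
 \sum_{\text{head}}v(t)^2+2\int_s^t\sum_{\text{head}}\nu_vv^2
 \ge\sum_{\text{head}}v(s)^2\qquad(0\le s<t\le N_j\tau_j).
\]
Subtracting this from \eqref{eq:E} yields [A2] for the tail, in the units
of switch $j$. Condition [A1] follows from \eqref{eq:separation} and
$m_i\le\mu_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $j_0\le j<i$. We draw three conclusions from \eqref{eq:nuij},
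\eqref{eq:chi} and \eqref{eq:marker}, using that $N_i$ is large in terms
of $i$. By \eqref{eq:separation}, the lower bound in \eqref{eq:marker}
holds on the time interval which occurs in the definition of a triggered
run of switch $j$.

\smallskip
(1) If $Q_i\le1/N_i$, then
$\chi_{ij}\le4\Theta_i^{\,i}N_i^{-2}\le\nu_{ij}^{-1}$ at all times.

\smallskip
(2) If $Q_i\ge c_0$, then $\chi_{ij}\ge\Theta_ic_i^2c_0^2\ge\nu_{ij}^2$
for $t\ge N_i\tau_i$. So switch $j$ is triggered.

\smallskip
(3) If $\chi_{ij}>\nu_{ij}^{-1}$ at some time, then every switch $k$ with
$j_0\le k<j$ is triggered. Indeed, we have
$(Q_i+e^{-N_i})^2\ge\Theta_i^{\,j-i}L_i^{-202}\ge1/N_i$, and therefore
$Q_i^2\ge\frac14\Theta_i^{\,j-i}L_i^{-202}$. For $t\ge N_i\tau_i$ this
implies
\[
 \chi_{ik}\ge\tfrac14c_i^2\,\Theta_iL_i^{-202}\ge L_i^{404}\ge\nu_{ik}^2 .
\]

Suppose that infinitely many switches fail to be undisturbed. By (3),
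every switch $k\ge j_0$ is triggered, so $Q_k\le1/N_k$ by
Theorem~\ref{thm:switch}~\ref{item:triggered}. By (1), all these switches
are then undisturbed, which is a contradiction.

Hence, for large $j$, both switch $j$ and switch $j+1$ are undisturbed.
By Theorem~\ref{thm:switch}~\ref{item:undisturbed} we have
$Q_{j+1}\ge c_0$, and by (2) switch $j$ is triggered. This is again a
contradiction. So the solution $u$ does not exist. \qed

\begin{corollary}
For the space $\sV$ of Theorem~\ref{thm:main}~\ref{item:main-b} there is
no family of maps $S(t):\HH\to\HH$ with $S(t+s)=S(t)S(s)$ such that each
trajectory $S(\cdot)v_0$ is a weak solution with initial value $v_0$
which satisfies the energy inequality from time $0$.
\end{corollary}
\begin{proof}
Otherwise $S(\cdot)u_0$ would satisfy \eqref{eq:E} for every $s$.
\end{proof}

\begin{remark}
For every $\sV$, interpolation gives
$\norm{v}_4\le C\norm{A^{3/8}v}_2$. This is the estimate behind Kato's
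method on arbitrary domains, see \cite[Section 4.5]{HK}. For
$u_0\in D(A^{1/4})$ it leads to a local solution in $L^8(0,T;L^4)$, which
satisfies the energy equality. So the range of $\vartheta$ in
Theorem~\ref{thm:main} cannot be improved.
\end{remark}

\begin{remark}
In case \ref{item:main-b} the operator $A$ has compact resolvent, so
there are solutions with the strong energy inequality. By the theorem,
each of them has exceptional times in every interval $(0,T)$. In case
\ref{item:main-a} compactness fails because of the branches, whose blocks
of level $0$ hold energy at a fixed frequency, arbitrarily far away. This
escape of energy to infinity is what the pressure estimates in
\cite{FKS,Leray,MS} exclude.
\end{remark}

\section{Proof of Theorem~\ref{thm:switch}}\label{sec:proof}

In this section $c$ and $C$ denote positive absolute constants, and $N$
is large. Hence every $M_n$ is large, and sums of negative powers of
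$M_n$ are dominated by their first terms. Blocks are considered only for
$t\le1$.

\subsection{First estimates}\label{sec:first}
The signs of the modes and the bounds $p\le\zeta e^{-N^2t}$ and
$q\le\zeta^2e^{-t}$ follow from \eqref{eq:network}, because links with
negative coefficient end in stores. In particular, all fluxes are
non-negative except possibly those into stores.

Consider a block of the main line. We omit its index and mark quantities
of the next level by $+$. Its equations are
\begin{equation}\label{eq:block}
\begin{aligned}
 b'&=-(\nu+\beta x)\,b+J',\\
 x'&=-\nu x+\beta b^2-\kappa y^2-\gamma g^2-\sigma xy,\\
 y'&=\bigl(\kappa(x-b^+)-\nu\bigr)\,y+\sigma x^2,\\
 g'&=\bigl(\gamma(x-d)-\nu-\rho^+g^+\bigr)\,g+\varphi .
\end{aligned}
\end{equation}
Here $J'\ge0$ is the term coming from the link into $b$, and
$J(0):=b(0)$. Moreover $\varphi=\rho_ng_{n-1}^2+e^{-M_n}\chi_n$, where
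$g_{n_0-1}:=0$. The blocks in the branches obey the same equations with
$g=d=\varphi=0$. We put
\[
 J^+(t):=\int_0^t\kappa y^2,\qquad G(t):=\int_0^t\gamma g^2 .
\]
Let $T$ be the first time at which $J\ge\eta$, and let $T^+$ be the first
time at which $J^+\ge\eta^+$.

We apply \eqref{eq:balance} to the modes $b,x,y,g$ of an initial piece of
the main line. By \eqref{eq:inputs}, their Euclidean norm is at most
$1+\sum_ne^{-M_n/2}\le2$. In an admissible run, [A1] and [A2] give
$E\le1+2\zeta^2$, so that \emph{all} modes are bounded by $2$ in absolute
value. We will consider the branches and the return line only for
admissible runs. We now have $\int_0^1\varphi\le e^{-M/3}$, and
\eqref{eq:balance} for a single block gives
\begin{equation}\label{eq:apriori}
 |(b,x,y,g)|\le J+e^{-M/3},\qquad 0\le b^+\le J^++e^{-M/3},\qquad
 0\le d\le G .
\end{equation}
For $t<T$ it follows that $\kappa|x|\le2\kappa\eta\le\nu/2$. Afterwards
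we use $x\le2$. Thus, for all $t\le1$,
\begin{equation}\label{eq:growth}
 y(t)\le3\sigma e^{2\kappa(t-T)_+},\qquad
 g(t)\le e^{2\gamma(t-T)_+}\int_0^t\varphi .
\end{equation}
Consequently
\begin{equation}\label{eq:wait}
 J^+\le e^{-M}\ \text{ for }t\le T+h/4,\qquad
 G\le e^{-M/4}\ \text{ for }t\le T+h/10 .
\end{equation}
In particular $T^+\ge T+h/4$. On the main line we therefore have
$J_n\le\eta_n$ for $n>n_0$ and $t\le h_{n_0}/4$. So the two integrated
fluxes in Theorem~\ref{thm:switch}~\ref{item:quiet} are at most
$4\eta_{n+1}$ and $16\rho_{n+1}$. This proves part~\ref{item:quiet}.

\subsection{Transport of pulses}
For the rest of the section the run is admissible. The first lemma
describes a single link. It allows arbitrary further inflow.

\begin{lemma}\label{lem:transfer}
Let $K\ge1$, and let $\delta>0$ be small in terms of $K$. Suppose that
$|v|,|w|\le2$ and
\[
 (v^2+w^2)'\ge-Kk\delta^2,\qquad w'\ge kv^2-Kk\delta^2
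\]
on $I=[t_0,t_0+160/(k\delta)]$, where $k>0$. If $v(t_0)\ge a\ge1/20$ and
$w(t_0)\ge-a/2$, then $w\ge a-CK\delta$ at some time in $I$.
\end{lemma}
\begin{proof}
On $I$ we have $v^2+w^2\ge a^2-160K\delta=:a_1^2$. Whenever
$|w|\le a_1-\delta$, it follows that
$w'\ge ka_1\delta-Kk\delta^2\ge k\delta/40$. So $w$ is at least
$a_1-\delta$ at some time in $I$.
\end{proof}

Consider a link with coefficient $\alpha_{l+1}$. The dampings of its two
modes, and the coefficient of the link which leaves its end point, are at
most $\alpha_{l+1}/M_l$. So the lemma applies with $\delta=M_l^{-1/2}$.
Summing the errors and the times along a chain, we obtain the following.

\begin{lemma}\label{lem:descent}
Suppose that the first mode of a chain of links with coefficients
$\alpha_{l+1},\alpha_l,\dots$ has a value $a\ge1/12$. Then its last mode
is at least $a-CM_0^{-1/2}$ at some time at most $N^{-3}$ later.
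\end{lemma}

We say that an inlet $b$ \emph{receives a pulse of height $a$} if
$b(t_0)\ge a$ for some $t_0\le T+h/M^2$. We use the same words for the
modes $\tilde d_n$.

\begin{lemma}\label{lem:block}
Suppose that $T\le1/2$ and that the inlet of a block receives a pulse of
height $a\ge1/20$. On the main line suppose that $a\ge3/4$. Then one of
the following holds.
\begin{enumerate}
\item[(F)] The gate \emph{fires}: $d\ge1/9$ at some time
  $t\le T+Ch$.
\item[(P)] The pulse \emph{passes}: $T^+\le T+Ch$, $G(T^+)\le1/8$, and
  $b^+$ receives a pulse of height $a-G(T^+)-C/M$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item\label{item:fire} If $g(T)\ge M^{1/2}e^{-M}$, then {\rm(F)} holds.
\item\label{item:pass} If $\int_0^{T+hM^{1/50}}\varphi\le M^{-4}e^{-M}$,
  then {\rm(P)} holds and $G(T^++1/\gamma)\le CM^{-7}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(Filling the store.)} By \eqref{eq:apriori}, \eqref{eq:wait} and
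\eqref{eq:block} we have $x(t_0)\ge-1/M$. Lemma~\ref{lem:transfer}
applies to $(b,x)$ with $k=\beta$ and $\delta=1/M$, since $y$ and $g$ are
negligible by \eqref{eq:growth}. It gives a time
$t_1\in[T,T+2h/M^2]$ with $x(t_1)\ge a-C/M$. By \eqref{eq:block},
\begin{equation}\label{eq:store}
 x\ge a-C/M-J^+-G\qquad\text{on }[t_1,T+hM^{1/50}].
\end{equation}

\emph{(Waiting.)} Let $t_2$ be the smallest of $T^+$, $T+hM^{1/50}$ and
the first time at which $G=1/8$. Then $t_2\ge T+h/10$ by
\eqref{eq:wait}. On $[t_1,t_2]$ we have $x\ge a/2$ and
$\kappa b^+\le2\kappa\eta^+\le\nu$. Put $X(t):=\int_{t_1}^tx$. The
equation for $y$ and \eqref{eq:growth} give
\[
 c\,\kappa^{-1}e^{\kappa(X(t)-h)}\le y(t)
 \le Ce^{\kappa(X(t)-h)+4\kappa h/M^2}\qquad(t_1+1/\kappa\le t\le t_2).
\]
Since $y\le2$, we obtain $X(t_2)\le h+h/M^2$, and so $t_2\le T+Ch$. If
$t_2=T^+$, then $\kappa y^2\ge\eta^+$ at some time in
$[t_1+1/\kappa,t_2]$, and so $X(t_2)\ge h-5h/M^2$. As $\gamma h=M$, we
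have shown that
\begin{equation}\label{eq:clock}
 \gamma X(t_2)\le M+1,\qquad\text{and}\qquad
 \gamma X(t_2)\ge M-1\ \text{ if }t_2=T^+ .
\end{equation}
If $G(t_2)=1/8$, then
\[
 d(t_2)\ge G(t_2)-G(t_1)-C(\nu+\alpha^+)h\ge1/9,
\]
because $\alpha^+h\le N^3/M$ is small on the main line. This is (F).
Otherwise $t_2=T^+$.

\emph{(Passing.)} Let $t_2=T^+$. On $[t_1,T^++M/\kappa]$ we have
$G\le G(T^+)+1/M$. Put $a':=a-G(T^+)-C/M$ with a suitable $C$. By
\eqref{eq:apriori} and \eqref{eq:store},
\[
 (y^2)'\ge2\,(x-b^+-\nu/\kappa)\,(J^+)'\ge2\,(a'-2J^+)\,(J^+)'
\]
on this interval. We integrate and use $J^+(t_1)\le e^{-M}$. As long as
$\eta^+\le J^+\le a'-1/M$, we find
\[
 (J^+)'=\kappa y^2\ge\kappa J^+(a'-J^+).
\]
So $J^+$ reaches $a'-1/M$ at a time $t_3\le T^++C\kappa^{-1}\log M$, and
\[
 b^+(t_3)\ge J^+(t_3)-\eta^+-C\beta^+\kappa^{-1}\log M\ge a'-2/M .
\]
Here we used $\beta^+=\nu M^{9.08}$. Since
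$h^+/(M^+)^2=(\nu M^{7.06})^{-1}$, this proves (P).

\emph{(Proof of \ref{item:fire}.)} Assume that $t_2=T^+$. On $[t_1,t_2]$
we have $x-d\ge2/5$, hence $(g^2)'\ge G'/2$ and $G\le G(t_1)+2g^2$. It
follows that
\[
 \gamma\int_{t_1}^{t_2}d\le\gamma\int_{t_1}^{t_2}G
 \le CMG(t_1)+2G(t_2)\le1 .
\]
By \eqref{eq:block} and \eqref{eq:clock} we get
$g(t_2)\ge c\,g(T)e^{M}\ge cM^{1/2}$, which contradicts $g\le2$.

\emph{(Proof of \ref{item:pass}.)} By \eqref{eq:growth},
\eqref{eq:block} and \eqref{eq:clock} we have $g\le M^{-4}e^{-M}$ up to
time $T$, and $g\le CM^{-4}$ up to time $t_2+1/\gamma$. Hence
$G(t_2+1/\gamma)\le CM^{-7}$, and so $t_2=T^+$.
\end{proof}

The inlet $b_{n_0}$ receives a pulse of height $1$, with $T_{n_0}=0$. We
follow this pulse along the main line by Lemma~\ref{lem:block}. This
takes a time of at most $C\sum_{n\ge n_0}h_n\le N^{-3}$.

\subsection{Triggered runs}
We first show that some gate fires. Assume the contrary. As long as
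$G_n(T_{n+1})\le1/M_n$, the pulse passes and keeps a height of at least
$1-C/M_{n_0}$.

Suppose that there is a first level with $G(T^+)>1/M$. Then $b^+$ still
receives a pulse of height $3/4$. Before time $T^+$ the mode $g^+$ decays
at a rate of at most $2\nu^+$, by \eqref{eq:apriori} and \eqref{eq:wait}.
Since $\nu^+h=M^{-3}$, we get
\[
 g^+(T^+)\ge c\rho^+\int_T^{T^+}g^2\ge cMe^{-M^+}
 \ge(M^+)^{1/2}e^{-M^+}.
\]
So the next gate fires, by Lemma~\ref{lem:block}~\ref{item:fire}.

If there is no such level, the pulse reaches the level $n>n_0$ with
$\chi_n\ge\nu_n^2$. We have $T_n-h_n\ge h_{n_0}/8$. Integrating the
equation for $g_n$ over $[T_n-h_n,T_n]$, we find
\[
 g_n(T_n)\ge c\,\nu_n^2h_ne^{-M_n}\ge M_n^{1/2}e^{-M_n},
\]
and this gate fires.

Thus $d_n\ge1/9$ for some $n$, at a time $t\le N^{-3}$. In type II,
Lemma~\ref{lem:descent} gives $r(t_*)\ge1/12$ for some $t_*\le2N^{-3}$.

In type I, the same lemma shows that the inlet of level $0$ in branch $n$
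exceeds $1/10$ at a time $t\le2N^{-3}\le h_0/M_0^2$. So it receives a
pulse. The blocks of the branch have no gates. By Lemma~\ref{lem:block}
and \eqref{eq:wait}, we have $\tilde d_n\ge1/11$ at some time in
$[h_0/4,Ch_0]$. By Lemma~\ref{lem:descent}, we have $r(t_*)\ge1/12$ for
some $t_*\in[h_0/4,Ch_0]$. Recall that $h_0=N^{-1.04}$.

In both types $r\ge1/36$ on $[t_*,t_*+1/\nu_*]$, because no link starts
in $r$. The sensor solves
\begin{equation}\label{eq:sensor}
 q'=N^2p^2-(1+\theta+N\nu_*r)\,q .
\end{equation}
In type II we have $p=0$. In type I we have
$\int_{t_*}^NN^2p^2\le\zeta^2e^{-N^2h_0/2}$. Hence
$q\le\zeta^2e^{-\sqrt N}$ after time $t_*+1/\nu_*$, and
\[
 Q\le Ch_0+Ne^{-2\sqrt N}\le1/N .
\]
This proves Theorem~\ref{thm:switch}~\ref{item:triggered}.

\subsection{Undisturbed runs}
The hypothesis of Lemma~\ref{lem:block}~\ref{item:pass} holds at level
$n_0$. If it holds at some level, then it holds at the next. Indeed, we
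have $h^+(M^+)^{1/50}\le1/\gamma$ and
\[
 e^{M^+}\int_0^{T^++1/\gamma}\varphi^+
 \le M^2\,G(T^++1/\gamma)+1/\nu^+\le(M^+)^{-4}.
\]
So every $b_n$ receives a pulse of height $1-C/M_{n_0}\ge1-C\zeta^2$. The
times $T_n$ increase to a limit $T_\infty\le N^{-3}$. Since
$T_\infty\le T_{n+1}+Ch_{n+1}\le T_{n+1}+1/\gamma_n$, we also have
\begin{equation}\label{eq:leak}
 G_n(T_\infty)\le CM_n^{-7}.
\end{equation}

Let $F_n$ consist of the blocks and gates of the main line below level
$n$, together with their branches. Let $\Phi_n(t)$ be the flux from $F_n$
into $b_n$ and $g_n$, integrated up to time $t$. It is non-decreasing in
$t$. The only other fluxes out of $F_n$ go to the return line and are
non-negative, and no link enters $F_n$. The inputs $\chi_k$ supply a
total energy of at most $\zeta^2$ on $[0,1]$. By \eqref{eq:balance} for
the block of level $n$, we have $\Phi_n\ge1-C\zeta^2$ once $b_n$ has
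received its pulse. Then \eqref{eq:balance} for $F_n$ shows that the
energy of $F_n$ is at most $C\zeta^2$ from that time on. Letting
$n\to\infty$, we obtain
\begin{equation}\label{eq:leftover}
 \sum_{\text{main line and branches}}v(t)^2\le C\zeta^2
 \qquad(T_\infty\le t\le1).
\end{equation}

Almost all the energy has thus gone to infinite frequency. The equations
alone do not prevent it from coming back through the return line. This is
where we use [A2] for positive $s$.

\smallskip
\emph{Type I.} The modes with damping less than $\nu_*$ lie in the
branches, in the sensor, or among the added functions. By
\eqref{eq:leftover} and [A1] we have $D\ge\nu_*(E-C\zeta^2)$ on
$[T_\infty,1]$. Call $s$ good if [A2] holds from $s$. If
$s\in[T_\infty,1/2]$ is good, it follows that there is a good time
$s'\in(s,s+2/\nu_*)$ with
\[
 E(s')\le C\zeta^2+E(s)/4 .
\]
After $C\log N$ steps we reach a good time before $N^{-2}$ at which
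$E\le C\zeta^2$. Hence $N\nu_*r\le CN\nu_*\zeta\le1$ on $[N^{-2},N]$. We
also have $p\ge\zeta e^{-2N^2t}$. So \eqref{eq:sensor} gives
$q(t)\ge c\,\zeta^2e^{-3t}$ for $t\ge2N^{-2}$, whatever has happened to
$q$ before time $N^{-2}$. Thus $Q\ge c_0$.

\smallskip
\emph{Type II.} Let $t<T_\infty$. If $T_n>t$, then
$\Phi_n(t)\le4\eta_n+16\rho_n$, which tends to $0$ as $n\to\infty$. The
integrated flux from $d_k$ to $r_k$ does not exceed that from $g_k$ to
$d_k$, which is at most $2G_k(T_\infty)^2$. We apply \eqref{eq:balance}
to $F_n$, let $n\to\infty$ and use \eqref{eq:leak}. The main line and the
branches then satisfy
\[
 \sum v(t)^2+2\int_0^t\sum\nu_vv^2\ge1-C\zeta^2 .
\]
We subtract this from [A2] with $s=0$. It follows that all remaining
members of the family have energy at most $C\zeta^2$ for $t<T_\infty$. By
Fatou's lemma the same holds at $t=T_\infty$. Together with
\eqref{eq:leftover} this gives $E(T_\infty)\le C\zeta^2$. Now we use [A2]
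with $s=T_\infty$ and find $r\le C\zeta$ on all of $[0,N]$. By
\eqref{eq:sensor} we have $q(t)\ge\zeta^2e^{-3t}$, and so $Q\ge c_0$.

\smallskip
This proves part~\ref{item:undisturbed} and completes the proof of
Theorem~\ref{thm:switch}. \qed

\end{document}
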